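# A short reduction of the birational section conjecture to number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saïdi and Tyler proved that the birational section conjecture holds over all finitely generated fields of characteristic zero if it holds over number fields. We give a short proof from Kummer theory, Hilbert's irreducibility theorem and basic properties of Jacobians. It uses neither Faltings' theorems, nor the Mordell–Weil theorem, nor Shafarevich–Tate groups, nor specialisation of fundamental groups.

## 1. Introduction

"Finitely generated" fields are finitely generated over $\mathbb Q$. Curves are smooth, projective and geometrically connected, and $G_k=\operatorname{Gal}(\bar k/k)$.

Let $X$ be a curve over $k$. A continuous section of $G_{k(X)}\to G_k$ *arises from* a point of $X(k)$ if its image lies in the decomposition group of a valuation of $\overline{k(X)}$ above that point. The *birational section conjecture* (BSC) for $X$ says that every section arises from a unique point of $X(k)$.

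**Theorem.** *If BSC holds for $\mathbb P^1$ over every number field, then it holds for every curve over every finitely generated field.*

This is the main theorem of Saïdi and Tyler [STy, Theorem C]. They assume BSC for all curves over number fields, which is known to be equivalent.

### Previous work

The proof in [STy] builds on Saïdi's work [S] on the étale section conjecture. It constructs a specialisation map of absolute Galois groups from the specialisation theorem for fundamental groups of affine curves, and analyses the ramification of sections. It then uses the Mordell–Weil theorem, the finiteness of Shafarevich–Tate groups of isotrivial abelian varieties [STa, Theorem 4.1], and the Mordell conjecture.

Bresciani [B1] simplified this method in the setting of the étale section conjecture. He avoids Shafarevich–Tate groups, but uses Faltings' isogeny theorem, the Mordell conjecture and the Mordell–Weil theorem. In a different direction, Bresciani [B2] and Pop [P] prove that a section comes from a point if it satisfies an additional lifting hypothesis over $k(t)$.

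### What is new

The contribution is a proof that needs none of the results just listed. It has two new ingredients.

1. **A gluing lemma** (Lemma 2). A short calculation shows that BSC for $\mathbb P^1$ produces equivariant places on fields of any transcendence degree. This replaces the theory of specialisation of sections.
2. **A $p$-adic algebraicity argument** (Lemmas 3 and 4). Specialising a section over $k(C)$ gives a map of sets $\tau$ from $C$ to a curve of genus two. On $\mathbb Q_p$-points, $\tau$ is induced by a continuous homomorphism of $p$-adic Lie groups, so it pulls regular differentials back to regular differentials. Taking the ratio of two differentials shows that $\tau$ is locally algebraic. This replaces the arithmetic finiteness theorems.

The required place is then a limit of the specialised places. The proof also gives the analogue of the theorem for varieties of any dimension (Section 4).

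Several ideas are borrowed. Induction on the transcendence degree, the auxiliary constant curve and the use of Hilbert's theorem come from [S, STy]. The map of Tate modules in Lemma 3 appears in [B1], where Faltings' isogeny theorem is applied to it. Recovering a map of curves from its effect on differentials is an idea of Mochizuki [Mo], who uses $p$-adic Hodge theory. Lemma 2 is in the spirit of the theory of rigid elements [AEJ], and Step 1 uses Deligne's tangential base points.

### Standard facts used

Besides Puiseux series, the Weil pairing and reduction of torsion points at a good prime, we use the following.

**(F1)** Every finitely generated field embeds in $\mathbb Q_p$ for some prime $p$ [C].

**(F2)** Let $k$ be finitely generated and let $F_1,F_2\in k(Z)[W]$ be irreducible. Then $F_1(b,W)$ and $F_2(b,W)$ are both defined and irreducible over $k$ for infinitely many $b\in k$ [FJ, Chapters 12–13].

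**(F3)** Let $C$ be a curve of genus $g$ with a rational point, and let $C\to J$ be the corresponding map to its Jacobian. This map is a closed immersion if $g\ge1$. It identifies invariant differentials on $J$ with regular differentials on $C$. The sum map $C^g\to J$ is surjective. Over an algebraic closure, the pullbacks to $C$ of the maps $n\colon J\to J$ are connected, and together they form the maximal abelian étale cover of $C$ [Mi, §§2, 5, 9].

**(F4)** If $A$ is an abelian variety over $\mathbb Q_p$, the compact Lie group $A(\mathbb Q_p)$ has an open subgroup analytically isomorphic to $\mathbb Z_p^{\dim A}$ [Ma]. In particular, the subgroups $nA(\mathbb Q_p)$ form a basis of neighbourhoods of $0$.

## 2. Equivariant places

Let $k$ be finitely generated and let $\Omega\supseteq\bar k$ be algebraically closed. A *lift* of $G_k$ to $\Omega$ is an action by field automorphisms that extends the action on $\bar k$ and has open stabilisers.

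By a *$\bar k$-place* we mean a place $\pi\colon\Omega\to\bar k\cup\{\infty\}$ that is the identity on $\bar k$. Equivalently, it is a valuation ring of $\Omega$ containing $\bar k$, with residue field $\bar k$. The place is equivariant exactly when the ring is $G_k$-stable. Call a $\bar k$-place *good* if it is equivariant for some open subgroup of $G_k$.

For a curve $X/k$, a section of $G_{k(X)}\to G_k$ is the same as a lift to $\overline{k(X)}$ that fixes $k(X)$ pointwise. The section arises from a rational point if and only if this lift has an equivariant $\bar k$-place. Indeed, such a place maps $k(X)$ into $k\cup\{\infty\}$, so it lies above a rational point, and the converse is immediate. Uniqueness of the point follows from part (c) below.

Given a lift, write $f\sim g$ for $f,g\in\Omega^\times$ if there is an open subgroup $H\subseteq G_k$ such that, for every $n\geq1$, the element $f/g$ has an $H$-fixed $n$-th root. This is an equivalence relation compatible with multiplication.

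**Lemma 1.**

(a) *If $a,b\in\bar k^\times$ and $a\sim b$, then $a=b$.*

(b) *If $\pi$ is a good place and $\pi(f)\in\bar k^\times$, then $f\sim\pi(f)$.*

(c) *There is at most one good place, and it is $G_k$-equivariant.*

*Proof.* (a) There is a finite extension $k'/k$ in which $a/b$ is an $n$-th power for all $n$. Embed $k'$ in some $\mathbb Q_p$. The only such element of $\mathbb Q_p^\times\cong\mathbb Z\times\mathbb Z_p^\times$ is $1$.

(b) We may assume $\pi(f)=1$. Choose an open subgroup $H$ that fixes $f$ and commutes with $\pi$. The place $\pi$ maps the $n$-th roots of $f$ bijectively onto the $n$-th roots of unity. The unique root with value $1$ is therefore fixed by $H$.

(c) Suppose two good places differ at $f$. After applying a Möbius transformation to $f$, we may assume that the two values are $1$ and $2$. Then $1\sim f\sim2$, contradicting (a). If $\pi$ is good and $\sigma\in G_k$, then $\sigma\pi\sigma^{-1}$ is good, so it equals $\pi$. ∎

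**Lemma 2 (gluing).** *Suppose BSC holds for $\mathbb P^1$ over all finite extensions of $k$. Then every lift of $G_k$, to any $\Omega$, has an equivariant $\bar k$-place.*

*Proof.* For $f\in\Omega\setminus\bar k$, let $\Omega_f$ be the algebraic closure of $k(f)$ in $\Omega$. The stabiliser $G_{k'}$ of $f$ acts on $\Omega_f$, and this action is a section of $G_{k'(f)}\to G_{k'}$. So $\Omega_f$ has a good place, which is unique by Lemma 1(c).

Two distinct fields of the form $\Omega_f$ meet in $\bar k$. Their good places and the identity of $\bar k$ therefore combine into a map of sets
$$\pi\colon\Omega\to\bar k\cup\{\infty\}.$$
It is equivariant by uniqueness, and $f\sim\pi(f)$ whenever $\pi(f)\in\bar k^\times$. We must show that $\pi$ is a place. The main point is that $\mathfrak m=\pi^{-1}(0)$ is closed under addition.

Let $f,g\in\mathfrak m$ and put $w=f+g$. Let $\lambda\in\bar k^\times$, and write $\lambda=a+b$ with $a,b\in\bar k^\times$. Then
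$$h=\frac{a+f}{b+g}\sim\frac ab ,$$
so $\pi(h)$ is $a/b$, $0$ or $\infty$, by Lemma 1(a). In these three cases $1+h$ is nonzero and is equivalent to $1+a/b$, to $1$, or to $h\sim a/b$, respectively. Multiplying by $b+g\sim b$, we find that $\lambda+w$ is equivalent to one of $\lambda,b,a$.

Apply this with $(a,b)=(\lambda/2,\lambda/2)$ and with $(a,b)=(2\lambda,-\lambda)$. The two lists of constants have only $\lambda$ in common. Hence
$$\lambda+w\sim\lambda\qquad\text{for all }\lambda\in\bar k^\times .$$
If $\pi(w)=\lambda\in\bar k^\times$, this gives $\lambda\sim\lambda+w\sim2\lambda$. If $\pi(w)=\infty$, it gives $2\sim(2+w)/(1+w)\sim1$. Both are impossible, so $w\in\mathfrak m$.

Since $\pi$ is a place on each $\Omega_f$, the set $\mathfrak m$ is also closed under squaring and under multiplication by $\bar k$. The identity $2fg=(f+g)^2-f^2-g^2$ shows that it is closed under products. Thus $\pi^{-1}(\bar k)=\bar k\oplus\mathfrak m$ is a ring on which $\pi$ is a homomorphism. Finally, $\pi(f)=\infty$ implies $\pi(1/f)=0$. So $\pi$ is a place. ∎

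## 3. The induction step

**Proposition.** *Let $k$ be finitely generated, and suppose BSC holds for $\mathbb P^1$ over all finite extensions of $k$. Let $K/k$ be a finitely generated extension of transcendence degree one. Then BSC holds for every curve over $K$.*

A section for a curve over $K$ gives a lift of $G_K$ to a field $\Omega$ of transcendence degree one over $\bar K$. We must find an equivariant $\bar K$-place of $\Omega$. By Lemma 1(c), we may replace $K$ by any finite extension. We may also replace $k$ by its algebraic closure in $K$.

Fix a curve $Y/\mathbb Q$ of genus two and a point $y\in Y(\Omega)\setminus Y(\bar K)$. After these replacements we may assume that:

- $G_K$ fixes $y$;
- $K=k(C)$ for a curve $C/k$ with a point $c_0\in C(k)$.

Let $\xi\in C(K)$ be the generic point, and let $x\in K$ be a local parameter at $c_0$. By (F1), fix compatible embeddings $k\subset\mathbb Q_p$ and $\bar k\subset\overline{\mathbb Q}_p$. Put
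$$\Sigma=C(\bar k)\cap C(\mathbb Q_p).$$
This set is dense in $C(\mathbb Q_p)$. Indeed, near any point some function in $K$ is an analytic coordinate, and the points where it takes values in $\mathbb Q$ belong to $\Sigma$.

### Step 1. Specialisation

Let $c\in C(\bar k)$, and choose a local parameter $u$ at $c$ defined over $k(c)$. Laurent expansion at $c$ extends to a $\bar k$-embedding of $\bar K$ in the algebraically closed field $\bigcup_n\bar k((u^{1/n}))$. The group $G_{k(c)}$ acts on the coefficients of these series. It fixes $K$, so it preserves $\bar K$. This defines a homomorphism
$$i_c\colon G_{k(c)}\to G_K,\qquad i_c(\sigma)|_{\bar k}=\sigma .$$
It is continuous, since the stabiliser of an element of $\bar K$ is closed and of finite index.

Through $i_c$ we get a lift of $G_{k(c)}$ to $\Omega$. Lemma 2 gives it an equivariant $\bar k$-place
$$\pi_c\colon\Omega\to\bar k\cup\{\infty\}.$$
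For every projective $k$-variety $V$, this place induces an equivariant map $\pi_c\colon V(\Omega)\to V(\bar k)$. The map is functorial in $V$, is the identity on $V(\bar k)$, and is a homomorphism if $V$ is an abelian variety.

Setting $u=0$ is also an equivariant place of $\bar K$, so it agrees with $\pi_c$ there by Lemma 1(c). Hence $\pi_c(\xi)=c$. Define
$$\tau(c)=\pi_c(y)\in Y(k(c)).$$
In particular, $\tau$ maps $\Sigma$ into $Y(\mathbb Q_p)$.

### Step 2. The map $\tau$ preserves divisibility

Let $J$ and $A$ be the Jacobians of $C$ and $Y$. Write $[\,\cdot\,]$ for the Abel–Jacobi maps, defined over $k$, with $[c_0]=0$ and $[\tau(c_0)]=0$.

**Lemma 3.** *Let $c_1,\dots,c_r\in\Sigma$, let $m_1,\dots,m_r\in\mathbb Z$, and let $n\ge1$. If $\sum m_j[c_j]\in nJ(\mathbb Q_p)$, then $\sum m_j[\tau(c_j)]\in nA(\mathbb Q_p)$.*

*Proof.* Choose compatible systems of division points $\xi_n\in J(\bar K)$ and $y_n\in A(\Omega)$, with $n\xi_n=[\xi]$ and $ny_n=[y]$. The formulas
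$$\alpha_n(\sigma)=\sigma\xi_n-\xi_n,\qquad \beta_n(\sigma)=\sigma y_n-y_n$$
define continuous cocycles $\alpha,\beta$ of $G_K$ with values in $TJ=\varprojlim J[n]$ and $TA=\varprojlim A[n]$. Their restrictions to $\Delta=\operatorname{Gal}(\bar K/K\bar k)$ are $G_K$-equivariant homomorphisms. By (F3), $\alpha$ identifies $TJ$ with the largest abelian quotient of $\Delta$ that is unramified on $C_{\bar k}$.

We check that $\beta|_\Delta$ is also unramified. On the inertia group at $c\in C(\bar k)$, it induces $G_{k(c)}$-equivariant maps $\mathbb Z_\ell(1)\to T_\ell A$, one for each prime $\ell$. Recall that $A$ is defined over $\mathbb Q$. The image of $G_{k(c)}$ in $G_{\mathbb Q}$ is open, so it contains a positive power of a Frobenius element at a prime of good reduction different from $\ell$. This power acts on $\mathbb Z_\ell(1)$ by a prime power $q$. If $q$ were one of its eigenvalues on $T_\ell A$, then by the Weil pairing $1$ would be one too. The reduction of $A$ would then have infinitely many $\mathbb F_q$-points, which is absurd. So all these maps vanish.

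It follows that $\beta=\Phi\alpha$ on $\Delta$ for a continuous $G_k$-equivariant homomorphism $\Phi\colon TJ\to TA$. Let $\Phi_n\colon J[n]\to A[n]$ be its reduction modulo $n$. The cocycle $\beta_n-\Phi_n\alpha_n$ vanishes on $\Delta$, so it comes from a cocycle of $G_K/\Delta=G_k$. Let $\gamma\in H^1(G_k,A[n])$ be the class of the latter.

Write $\delta$ for the Kummer maps modulo $n$ of $J$ and $A$. The map $\pi_c$ is the identity on torsion points, so for $\sigma\in G_{k(c)}$ we have
$$\beta_n(i_c(\sigma))=\pi_c\big(i_c(\sigma)y_n-y_n\big)=\sigma\pi_c(y_n)-\pi_c(y_n).$$
Since $n\pi_c(y_n)=[\tau(c)]$, the cocycle $\beta_n\circ i_c$ represents $\delta[\tau(c)]$. Likewise $\alpha_n\circ i_c$ represents $\delta[c]$. Therefore
$$\delta[\tau(c)]=\Phi_n\delta[c]+\gamma\qquad\text{in }H^1(G_{k(c)},A[n]).$$
Taking $c=c_0$ shows that $\gamma=0$. For $c\in\Sigma$ we may restrict the identity to $G_{\mathbb Q_p}$. The lemma follows, because the Kummer maps over $\mathbb Q_p$ are homomorphisms with kernels $nJ(\mathbb Q_p)$ and $nA(\mathbb Q_p)$. ∎

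### Step 3. The map $\tau$ is locally algebraic

**Lemma 4.** *There are a neighbourhood $U$ of $c_0$ in $C(\mathbb Q_p)$ and an element $e\in\Omega^\times$ such that $\pi_c(e)=0$ for all $c\in\Sigma\cap U$.*

*Proof.* By Lemma 3 and (F4), the rule
$$\sum m_j[c_j]\longmapsto\sum m_j[\tau(c_j)]$$
is a well-defined continuous homomorphism on the subgroup of $J(\mathbb Q_p)$ generated by $[\Sigma]$. It extends to a continuous homomorphism $h\colon B\to A(\mathbb Q_p)$ on the closure $B$ of that subgroup.

The group $B$ contains $[C(\mathbb Q_p)]$. Let $g$ be the genus of $C$. The sum map $C^g\to J$ is generically étale by (F3), and $C(\mathbb Q_p)^g$ is Zariski dense in $C^g$. By the inverse function theorem, $B$ has an interior point, so it is open.

In the coordinates of (F4), $h$ is given near $0$ by a continuous homomorphism from an open subgroup of $\mathbb Z_p^g$ to $\mathbb Z_p^2$. Such a map is linear. Thus $h$ is analytic, and it pulls invariant differentials back to invariant differentials.

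Since $\Sigma$ is dense and $Y$ is a closed subvariety of $A$, the map $c\mapsto h([c])$ extends $\tau|_\Sigma$ to an analytic map $\tau\colon C(\mathbb Q_p)\to Y(\mathbb Q_p)$. By (F3),
$$\tau^*\omega\in H^0(C_{\mathbb Q_p},\Omega^1)\qquad\text{for every regular differential }\omega\text{ on }Y_k.$$

Choose a basis $\omega_0,\omega_1$ of the regular differentials on $Y_k$, with $\omega_0$ nonzero at $\tau(c_0)$. Then $t=\omega_1/\omega_0$ is a nonconstant function on $Y_k$, regular at $\tau(c_0)$. If $\tau^*\omega_0=0$, then $\tau$ has zero derivative near $c_0$, so it is constant near $c_0$. Otherwise
$$t\circ\tau=\tau^*\omega_1/\tau^*\omega_0$$
near $c_0$. In both cases $t\circ\tau$ agrees near $c_0$ with an element of $\mathbb Q_p(C)$, and this element is algebraic over $\mathbb Q_p(x)$.

So there are a neighbourhood $U$ of $c_0$, on which $x$ and $t\circ\tau$ are finite, and a nonzero $P\in\mathbb Q_p[Z,W]$ with
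$$P\big(x(c),t(\tau(c))\big)=0\qquad\text{for all }c\in\Sigma\cap U.$$
These are homogeneous linear equations over $\bar k$ in the finitely many coefficients of $P$. We may therefore take $P$ to be a nonzero element of $\bar k[Z,W]$.

Put $e=P(x,t(y))\in\Omega$. The element $x\in K$ is transcendental over $\bar k$, and $t(y)$ is transcendental over $\bar K$. So $e\ne0$. For $c\in\Sigma\cap U$ we have $\pi_c(e)=P(x(c),t(\tau(c)))=0$. ∎

### Step 4. Passage to the limit

The next lemma is a standard form of Hilbert's theorem with a local condition.

**Lemma 5.** *Let $L/K$ be a finite Galois extension. For infinitely many $c\in\Sigma\cap U$, the group $i_c(G_{k(c)})$ maps onto $\operatorname{Gal}(L/K)$.*

*Proof.* Since $x$ is a local parameter at $c_0$, the set $x(U)$ contains $p^m\mathbb Z_p$ for some $m$. Write $L=k(x,\theta)$ with $\theta$ integral over $k[x]$, and let $F(x,W)$ be the minimal polynomial of $\theta$ over $k(x)$.

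Apply (F2) to $F(p^mZ,W)$ and $F(p^m/Z,W)$. For any $b\in k^\times$, one of $b$ and $1/b$ lies in $\mathbb Z_p$. So $F(a,W)$ is irreducible over $k$ for infinitely many $a\in k\cap p^m\mathbb Z_p$.

For such an $a$, choose $c\in U$ with $x(c)=a$. Then $c\in\Sigma$ and $[k(c):k]\le[K:k(x)]$. The root $\pi_c(\theta)$ of $F(a,W)$ has degree $[L:k(x)]$ over $k$, hence degree at least $[L:K]$ over $k(c)$. By equivariance, the orbit of $\theta$ under $i_c(G_{k(c)})$ has at least $[L:K]$ elements. This gives surjectivity. ∎

*Proof of the Proposition.* The field $\bar K$ is countable, so it is the union of a chain $L_1\subseteq L_2\subseteq\cdots$ of finite Galois extensions of $K$. Choose distinct points $c_1,c_2,\ldots\in\Sigma\cap U$, with $c_j$ as in Lemma 5 for $L_j$. Fix a nonprincipal ultrafilter $\mathcal F$ on the positive integers and put
$$\mathcal O=\big\{f\in\Omega:\ \{j:\pi_{c_j}(f)\neq\infty\}\in\mathcal F\big\}.$$
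This is a ring containing $f$ or $1/f$ for each $f\in\Omega^\times$, so it is a valuation ring. It has the following properties.

*It contains $\bar K$.* A function in $K$ has finitely many poles, so $K\subset\mathcal O$. Valuation rings are integrally closed, so $\bar K\subset\mathcal O$.

*Its residue field is $\bar K$.* Otherwise some $f\in\mathcal O$ has residue transcendental over $\bar K$, and then $\bar K(f)\subset\mathcal O$. Since $\Omega$ is algebraic over $\bar K(f)$, this forces $\mathcal O=\Omega$. But $1/e\notin\mathcal O$ by Lemma 4.

*It is $G_K$-stable.* Let $f\in\mathcal O$ and $\sigma\in G_K$. For large $j$, the group $G_{L_j}$ fixes $f$. By the choice of $c_j$, we then have $\sigma f=i_{c_j}(\sigma_j)f$ for some $\sigma_j\in G_{k(c_j)}$. So $\pi_{c_j}(\sigma f)=\sigma_j\pi_{c_j}(f)$, which is finite whenever $\pi_{c_j}(f)$ is. Hence $\sigma f\in\mathcal O$.

Thus $\mathcal O$ defines an equivariant $\bar K$-place of $\Omega$. ∎

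## 4. Proof of the Theorem

BSC for $\mathbb P^1$ holds over number fields by hypothesis. By the Proposition and induction on the transcendence degree, it holds over every finitely generated field.

Let $K$ be finitely generated. Lemmas 2 and 1(c) now show that every lift of $G_K$ has a unique equivariant $\bar K$-place. Applied to $\Omega=\overline{K(X)}$ for a curve $X/K$, this says that every section of $G_{K(X)}\to G_K$ arises from a unique point of $X(K)$. ∎

**Remarks.**

1. The last paragraph applies equally to a geometrically integral variety $V/K$ of any dimension. Under the hypothesis of the Theorem, every section of $G_{K(V)}\to G_K$ lands in a decomposition group of a unique valuation of $K(V)$ that is trivial on $K$ and has residue field $K$. For the $p$-adic analogue, see Stix [St].

2. Theorems A and B of [STy] are versions of the induction step for an axiomatically defined class of fields $k$, under a hypothesis on Shafarevich–Tate groups. For finitely generated $k$, the Proposition gives their conclusions without that hypothesis. We make no claim about other fields in that class.
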